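\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Md}{\mathcal M^*_d}
\newcommand{\U}{\mathcal U}
\newcommand{\ovl}[1]{\overline{#1}}
\newcommand{\sm}{\setminus}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\diam}{diam}

\title{A Short Proof that Multicorns are not Path Connected}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Fix $d\ge2$, put $p_c(z)=\bar z^d+c$, and let $K_c$ be the set of points with bounded orbit under $p_c$. The parameters for which $K_c$ is connected, or equivalently contains the critical point $0$, form the \emph{multicorn} $\Md$. For $d=2$ this is the \emph{tricorn}, and Milnor's experiments \cite{MilnorCubics} suggested that it is not path connected. Hubbard and Schleicher \cite{HS} proved that no multicorn is path connected. We give a shorter and more elementary proof of their theorem, in all degrees.

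We do so by finding parameters that no path in $\Md$ joins to any other parameter. For $d\ge3$ they are explicit:
\begin{equation}\label{Eq:Explicit}
c=\zeta\beta,\qquad\text{where}\quad \zeta^d=1,\quad \zeta\ne\pm1,\quad \bar\beta^{\,d}=(1-\zeta)\beta,\quad\beta\neq0 .
\end{equation}
For $d=2$ we find them near $c=-2$.

\medskip
\emph{Overview of the Proof.}
Section~\ref{Sec:Tips} introduces \emph{tips}, a class of parameters whose critical orbit lands on a repelling fixed point. Near a tip, an odd iterate $g$ of $p_c$ produces a nest of sectors, described in Section~\ref{Sec:Sectors}. Along any path to the tip, the critical value has to sink infinitely deep into this nest. In Section~\ref{Sec:Perturbations} we show that $g$ has a parabolic fixed point at the first moment of infinite depth. Just before that moment, the chord from $z$ to $g(z)$ hardly turns while the critical orbit passes by this point, and this forces an analytic arc into the filled Julia set. In Section~\ref{Sec:NonPathwise} we let these parabolic parameters converge to the tip. There the filled Julia set is a dendrite, and the analytic arc is easily ruled out. Section~\ref{Sec:Further} shows that our condition on the tip is sharp.

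\medskip
\emph{Relations to Earlier Work.}
The underlying mechanism is that of Hubbard and Schleicher; see also the earlier note by Nakane and Schleicher \cite{NS}. Ecalle height survives the perturbation of a parabolic point of odd period, so a path in parameter space yields an analytic arc in a dynamical plane. The normalization \eqref{Eq:Fatou} of the Fatou coordinate also comes from \cite{HS}, as does the idea of spreading an analytic arc by iteration until it would have to branch. Inou and Mukherjee \cite{IM} extended the results of \cite{HS} to all non-real hyperbolic components of odd period, and Inou \cite{Inou} treated one such component by rigorous computation. Return maps near a preperiodic parameter go back to Douady and Hubbard \cite{Polylike}; Inou and Kawahira \cite{IK} use them for the tricorn near $-2$. Our sectors are puzzle pieces in the style of Yoccoz.

\medskip
\emph{What Is Simpler?}
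The proofs in \cite{HS} and \cite{IM} need the structure theory of hyperbolic components of odd period \cite{MNS}, including parabolic arcs and parameter rays. They need Fatou coordinates for perturbed maps. They also need a rigidity theorem for parabolic maps, obtained by a quasiconformal pull-back argument in \cite{HS} and from the decomposition theory of polynomials in \cite{IM}.

None of this is used here. Since we only look at the end of a path, we never have to separate the parameter plane. Perturbed Fatou coordinates give way to a distortion estimate of the classical kind (Lemma~\ref{Lem:Chords}) and to the fact that two one-sided loops in a M\"obius band must meet. Rigidity gives way to a few lines about arcs in a dendrite (Lemma~\ref{Lem:Straight}). On the other hand, we do not recover the finer results of those papers on individual umbilical cords.

\section{Antiholomorphic Dynamics and Tips}
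\label{Sec:Tips}

We write $p=p_c$ and $K=K_c$ when the parameter is understood. The following classical facts will be applied to the holomorphic polynomial $p^{\circ2}$ and its iterates.

\begin{itemize}
\item[(R)] For $c\in\Md$, the map $p$ sends the dynamic ray at angle $\theta$ to the ray at angle $-d\theta$. The $d+1$ fixed rays land at fixed points. If a periodic ray lands at a repelling point, then the ray with its landing point, parametrized by potential, depends continuously on $c$ nearby (\cite[Expos\'e VIII]{Orsay}; see also \cite[Lemma B.1]{GM}). Taking $d$-th roots, we see that the same holds for all its iterated preimages.

\item[(D)] If $0$ is strictly preperiodic, then all cycles are repelling and $K$ is a dendrite \cite[\S\S14, 19]{MilnorBook}. Thus two points $z,w\in K$ are joined by a unique arc $[z,w]\subset K$, every subcontinuum containing $z$ and $w$ contains this arc, and locally injective paths in $K$ are injective.

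\item[(P)] Let $F$ be a non-linear polynomial with $F(0)=0$ and $F'(0)=1$. An orbit that converges to $0$ without hitting it does so along an attracting direction. A backward orbit of this kind does so along a repelling direction, and no direction is of both types. Each immediate basin at $0$ contains a critical point. For each repelling direction there are a petal $P$ and a conformal map $\Phi$ from $P$ onto a left half plane with $\Phi\circ F^{-1}=\Phi-1$. This \emph{Fatou coordinate} is unique up to an additive constant. The petal contains all small points of some angle around the given direction, and $\Re\Phi(z)\to-\infty$ as $z\to0$ in this angle \cite[\S10]{MilnorBook}.
\end{itemize}

We also use Koebe's theorem: the univalent maps $H$ on a domain with $H(a)=0$ and $|H'(a)|=1$ at a given point $a$ form a compact family. Finally, escape to infinity is an open condition, so limits of points of $K_{c'}$ as $c'\to c$ lie in $K_c$.

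Two rays with a common landing point $x\ne0$ cut the plane into two parts. We call the part not containing $0$ a \emph{sector} with \emph{vertex} $x$. Its boundary meets $K$ only in $x$. Two sectors with different vertices either have disjoint closures, or one contains the closure of the other.

\begin{lemma}[The Fixed Sector]\label{Lem:Sector}
Let $c\in\Md$, and suppose that two fixed rays land at a repelling point $\alpha$. Let $A$ be the sector they bound, and put $A'=\C\sm\ovl A$. Then the sets $\zeta\ovl A$ with $\zeta^d=1$ are disjoint, and $p$ maps each of them homeomorphically onto $\ovl{A'}$. Moreover, $c\in A$, and every fixed point other than $\alpha$ lies in some $\zeta A$ with $\zeta\ne1$.
\end{lemma}

\begin{proof}
The $\zeta A$ are sectors with different vertices. Their intervals of angles have equal length, so they cannot be nested, and their closures are disjoint. Hence $p$ is injective on $\ovl A$. It preserves both boundary rays and reverses orientation, so $p(\ovl A)=\ovl{A'}$. Therefore $p^{-1}(\ovl{A'})=\bigcup\zeta\ovl A$. This set does not contain $0$, so $c\in A$. A fixed point other than $\alpha$ cannot lie in $\ovl A$, so it lies in $A'$ and hence in $p^{-1}(A')=\bigcup\zeta A$.
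\end{proof}

\begin{definition}[Tips, Straight and Bent]
A parameter $c$ is a \emph{tip} if $0$ is strictly preperiodic, two fixed rays land at a common point $\alpha$, and the orbit of $0$ ends at a fixed point $\beta\ne\alpha$. The tip is \emph{straight} if $p(c)=\beta=-c$, and \emph{bent} otherwise.
\end{definition}

\begin{lemma}[Existence of Bent Tips]\label{Lem:Existence}
Every multicorn contains a bent tip.
\end{lemma}

\begin{proof}
For $d\ge3$, take $c=\zeta\beta$ as in \eqref{Eq:Explicit}. Then $p(c)=p(\beta)=\beta\neq\pm c$, so $0$ is strictly preperiodic. All fixed points are repelling, so they are zeros of $p(z)-z$ of index $-1$. The winding number of $p(z)-z$ on large circles is $-d$, so there are exactly $d$ fixed points. Hence two of the $d+1$ fixed rays land at a common point $\alpha$. Since $\zeta\beta\in A$ and $\zeta\alpha\notin A$, we have $\beta\ne\alpha$.

For $d=2$, put $c=\beta-\bar\beta^2$ with $\beta$ near $2$, so that $c$ is near $-2$ and $\beta$ is a repelling fixed point. The inverse branch $\psi$ of $p$ fixing $\beta$ is a uniform contraction of the disk $|z-2|<3$. Near $(\beta,y)=(2,0)$, the maps
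\[
G_n(\beta,y)=\bigl(p(c)-\psi^{\circ n}(y),\ p(y)+\beta\bigr)
\]
thus converge uniformly to $G=\bigl(\ovl{(c-\beta)u},\ \bar y^2+u\bigr)$, where $u=c+\beta=2\beta-\bar\beta^2$. The map $\beta\mapsto u$ is a local diffeomorphism vanishing at $2$. So $(2,0)$ is an isolated zero of $G$ of degree $\pm2$, and for large $n$ the map $G_n$ has a zero as close to $(2,0)$ as we like. For this parameter, the critical orbit visits $y$, $-\beta$ and $\beta$, while $p(c)=\psi^{\circ n}(y)\ne\beta$. For $c=-2$ the rays at angles $1/3$ and $2/3$ land at the repelling point $-1$. By (R), they still land together at a point $\alpha$ near $-1$, so $\alpha\neq\beta$.
\end{proof}

\begin{lemma}[Tips Are Isolated Solutions]\label{Lem:Isolated}
For each $j\ge1$, only finitely many $c$ satisfy $p_c^{\circ(j+1)}(0)=p_c^{\circ j}(0)$.
\end{lemma}

\begin{proof}
Treat $c$ and $\bar c$ as independent variables. The equation and its conjugate are polynomial, and their parts of top degree are $c^{d^j}$ and $\bar c^{\,d^j}$, in some order. So they have no common factor, and B\'ezout's theorem applies.
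\end{proof}

\section{Nested Sectors and Combinatorics}
\label{Sec:Sectors}

Fix a tip $c_*$. Let $\ell\ge1$ be minimal with $p^{\circ\ell}(c_*)=\beta$, and let $\zeta\neq1$ be the root of unity with $\beta\in\zeta A$. From now on, $c$ ranges over a small neighborhood $\U$ of $c_*$ in $\Md$, in which $\alpha$, $\beta$ and $A$ persist by (R). All sectors below are obtained from $A$ by inverse branches whose action on angles is independent of $c$. By (R), they move continuously with $c$.

Let $\psi\colon\ovl{A'}\to\zeta\ovl A\subset A'$ be the inverse of $p$. It fixes $\beta$, and by the Schwarz lemma its iterates converge to $\beta$ locally uniformly in $A'$. So the sectors $B_n=\psi^{\circ n}(A')$, $n\ge1$, are nested, and the sets $K\cap\ovl{B_n}$ shrink to $\beta$.

For $c=c_*$ and large $s$, the set $\ovl{B_s}$ contains none of the critical values $c,\dots,p^{\circ(\ell-1)}(c)$ of $p^{\circ\ell}$. Hence $p^{\circ \ell}$ has an inverse branch $\phi$ on $\ovl{B_s}$ with $\phi(\beta)=c_*$. If $s$ is large enough, its image lies in $A$. After shrinking $\U$, the branch $\phi\colon\ovl{B_s}\to A$ persists for all $c\in\U$. For $n\geq s$ put
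\[
\eta_n=\phi\circ\psi^{\circ n}\colon\ovl{A'}\to A,\qquad W_n=\eta_n(A').
\]
The $W_n$ are nested sectors, and the sets $K\cap\ovl{W_n}$ shrink to $\phi(\beta)$. By Lemma~\ref{Lem:Isolated}, we may assume that
\begin{equation}\label{Eq:OnlyTip}
c\in\U \text{ lies in all } W_n\quad\text{if and only if}\quad c=c_* .
\end{equation}

Now fix $n\ge s$ so that $k=n+\ell+1$ is \emph{odd}, and put $\eta=\eta_n$ and $g=p^{\circ k}$. The map $g$ is antiholomorphic, and $g\circ\eta=p$. So the only critical point of $g$ in $W_n$ is $\eta(0)$, and its image is $c$.

We define sectors $V_0\supset V_1\supset\cdots$, starting with $V_0=A$ and continuing as long as they contain $c$. If $c\in V_j$, then $p$ has an inverse branch $\chi$ on $\C\sm V_j$ that fixes $\alpha$. Its image $Q_j$ is a closed sector containing $\ovl A$. It is disjoint from $\zeta\ovl A$, which lies in the image of the branch $\zeta\chi$. Put
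\[
V_{j+1}=\eta(\C\sm Q_j),\qquad h=\eta\circ\chi .
\]
Then $V_1=W_n$, and $V_{j+1}$ is a sector containing $\eta(\beta)=\phi(\beta)$. By induction, $\ovl{V_{j+1}}\subset V_j$. The map $h$ is an inverse branch of $g$, and it is a homeomorphism
\[
h\colon\ \ovl{V_0}\sm V_j\ \longrightarrow\ \ovl{V_1}\sm V_{j+1}
\]
that sends the boundary of each sector to the boundary of the next.

\begin{definition}[Depth]
The \emph{depth} $N=N(c)\in\{0,1,\dots,\infty\}$ is the supremum of all $j$ with $c\in V_j$. We denote the vertex of $V_j$ by $x_j$, and put
\[
X_j=K\cap(\ovl{V_j}\sm V_{j+1})\quad(0\le j\le N),\qquad z_m=g^{\circ m}(c)\quad(m\geq0).
\]
\end{definition}

The depth of $c_*=\phi(\beta)$ is infinite, and parameters with $c\notin W_n$ have depth $0$. Each $X_j$ is a continuum, because collapsing the two remaining parts of $K$ to $x_j$ and $x_{j+1}$ retracts $K$ onto it. For $j<N$ we have $h(X_j)=X_{j+1}$. If $N$ is finite, then $c\in X_N$, and therefore
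\begin{equation}\label{Eq:Orbit}
z_m\in X_{N-m}\qquad(0\le m\le N).
\end{equation}

\begin{lemma}[Depth Changes by Single Steps]\label{Lem:Depth}
The set $\{N\ge j\}$ is open in $\U$, and its closure in $\U$ is contained in $\{N\ge j-1\}$.
\end{lemma}

\begin{proof}
Openness holds because the sectors move continuously. Let $c$ be a limit of parameters of depth at least $j$. By (R), their sectors $V_0,\dots,V_j$ converge to sectors for $p_c$ with the same angles. The limiting vertices satisfy $g(x_0)=x_0\ne x_1$, and $g$ maps each of the others to its predecessor, so they are distinct. Hence each limiting sector contains the closure of the next. Since $c$ lies in the closure of the last one, it lies in all the others.
\end{proof}

\section{Parabolic Perturbations}
\label{Sec:Perturbations}

The next lemma contains all we need about the local dynamics of perturbed maps. We write $\D_r=\{|z|<r\}$.

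\begin{lemma}[Chords Keep Their Direction]\label{Lem:Chords}
Let $g(z)=\bar z+O(z^2)$ be antiholomorphic near $0$, and let $C\ge1$. Then there is a constant $C'$ such that the following holds for all small $r$ and all antiholomorphic maps $\tilde g$ close enough to $g$ on a fixed neighborhood of $0$. Let $w_0,\dots,w_{M+1}$ be an orbit of $\tilde g$ in $\D_r$ whose chords $e_m=w_{m+1}-w_m$ satisfy
\[
0<|e_m|\le C\,|w_{m+2}-w_m|\qquad(0\le m<M).
\]
Then the real parts of $w_0,\dots,w_{M+1}$ are strictly monotone, and $|\arg(e_m/e_0)|\le C'r$ for all even $m\le M$.
\end{lemma}

\begin{proof}
Write $\tilde g(a)-\tilde g(b)=\ovl{q(a,b)(a-b)}$. The function $q$ is holomorphic and symmetric. Near $(0,0)$ it is uniformly Lipschitz, and we may assume $|q-1|\le1/(4C)$. With $q_m=q(w_m,w_{m+1})$ we have $e_{m+1}=\ovl{q_me_m}$, so $|e_{m+1}-\ovl{e_m}|\le|e_m|/(4C)$. Since $|e_m+e_{m+1}|\ge|e_m|/C$, it follows that
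\[
|\Re e_m|\ \ge\ \frac{|e_m|}{3C}\ >\ |\Re e_{m+1}-\Re e_m| \qquad(m<M).
\]
So all $\Re e_m$ have the same sign, and $\sum_{m<M}|e_m|\le 3C\cdot2r$. Finally, $e_{m+2}=\ovl{q_{m+1}}\,q_m\,e_m$, and therefore
\[
|\arg(e_{m+2}/e_m)|=|\arg(q_m/q_{m+1})|=O(|w_{m+2}-w_m|)=O(|e_m|+|e_{m+1}|).
\]
Summing over even $m$ proves the claim.
\end{proof}

For the rest of this section, let $c(t)$, $t\in[0,1]$, be a path in $\U$ whose depth $N(t)$ satisfies $N(0)=0$ and $N(1)=\infty$. By Lemma~\ref{Lem:Depth}, there is a first time $\tau$ with $N(\tau)=\infty$. Moreover, $N$ is bounded on compact subintervals of $[0,\tau)$, and $N(t)\to\infty$ as $t\nearrow\tau$. We write $g_t$, $X_j(t)$, $z_m(t)$, and so on, for the objects at time $t\le\tau$. \emph{Symbols without $t$ refer to time $\tau$.} Put $D(t)=V_0(t)\sm\ovl{V_5(t)}$.

\begin{lemma}[Bounded Geometry]\label{Lem:Geometry}
There is a constant $C\geq1$ such that for all $t\le\tau$ near $\tau$, all $j$ with $3\le j<N(t)$, and all $z\in X_j(t)$,
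\[
\diam\bigl(X_{j-2}(t)\cup X_{j-1}(t)\cup X_j(t)\bigr)\le C\,|g_t^{\circ2}(z)-z| .
\]
\end{lemma}

\begin{proof}
For $t$ near $\tau$, the sets $X_1(t)$, $X_2(t)$, $X_3(t)$ lie in a fixed compact subset of a fixed subdomain of $D(t)$, and $X_1(t)$ and $X_3(t)$ are a definite distance apart. The map $h_t^{\circ(j-3)}$ is conformal or anticonformal on $D(t)$. It sends these three sets to those in the statement, with $z$ coming from $X_3(t)$ and $g_t^{\circ2}(z)$ from $X_1(t)$. Now apply Koebe's theorem.
\end{proof}

In particular, these points $z$ satisfy
\begin{equation}\label{Eq:Chord}
|g_t(z)-z|\le C\,|g_t^{\circ2}(z)-z| .
\end{equation}
By \eqref{Eq:Orbit}, this applies to $z_m(t)$ for $t<\tau$ and $1\le m\le N(t)-3$. In the limit, it applies at time $\tau$ to all $z_m$ with $m\ge1$.

\begin{lemma}[The Limit Is Parabolic]\label{Lem:Parabolic}
The sets $X_j$ converge to a fixed point $\xi$ of $g$. There is a Euclidean coordinate centered at $\xi$ in which $g(z)=\bar z+O(z^2)$ and the following holds. The $z_m$ converge to $0$ along the negative real direction, with eventually increasing real parts. The $x_j$ converge to $0$ along the positive real direction, which is repelling for $g^{\circ2}$.
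\end{lemma}

\begin{proof}
The maps $h^{\circ j}$ on $D$ omit $A'$, so they form a normal family. The images of $D$ under $h^{\circ j}$ and $h^{\circ j'}$ are disjoint for $|j-j'|\ge5$, so all limit maps are constant. Hence $\diam X_j\to0$. The accumulation set of $(x_j)$ is therefore connected and consists of fixed points of $g$, which are finite in number. So the $X_j$ converge to a fixed point $\xi$, which lies in all $V_j$. It is not attracting, because $g(x_{j+1})=x_j\ne\xi$.

Suppose that $\xi$ is repelling. Then $\xi\ne c(\tau)$, since a periodic critical value is superattracting. So there are a disk $\Delta$ around $\xi$ and an index $J$ such that, for all $t$ near $\tau$,
\[
c(t)\notin\Delta,\qquad g_t(\partial\Delta)\cap\Delta=\emptyset,\qquad X_J(t)\subset\Delta .
\]
If $X_j(t)\subset\Delta$, then the continuum $X_{j+1}(t)$ meets $\Delta$ but not $\partial\Delta$, so it lies in $\Delta$ as well. For $t<\tau$ this gives $c(t)\in X_{N(t)}(t)\subset\Delta$, a contradiction.

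Thus $|\partial_{\bar z}g(\xi)|=1$, and $g^{\circ2}$ has multiplier $1$ at $\xi$. The immediate basins at $\xi$ do not meet $\partial V_1$, so they lie in $V_1=W_n$. They are permuted by $g$ and contain a critical point of $g^{\circ2}$. So one of them contains a critical point of $g$, which can only be $\eta(0)$. Hence $z_m\to\xi$ and $z_m\ne\xi$.

After a translation and a rotation, we have $\xi=0$ and $g(z)=\bar z+O(z^2)$. Then $g(z)-z=-2i\Im z+O(z^2)$ and $g^{\circ2}(z)-z=O(z^2)$. So \eqref{Eq:Chord} gives $\Im z=O(|z|^2)$ for $z=z_m$ and for $z=x_j$. By (P), the first sequence converges along a real attracting direction and the second along a real repelling direction. Replacing $z$ by $-z$ if necessary, we obtain the stated signs. The real parts of the $z_m$ are eventually monotone by Lemma~\ref{Lem:Chords}. They are negative and tend to $0$, so they increase.
\end{proof}

We keep this coordinate until the end of the section. Let $\Phi$ be a Fatou coordinate of $g^{\circ2}$ on a small petal $P$ for the positive direction, and let $g^{-1}$ be the local inverse at $0$. Then $\ovl{\Phi\circ g^{-1}}$ is also a Fatou coordinate for this direction, so $\Phi\circ g^{-1}=\ovl\Phi+b$ for a constant $b$. Applying this twice gives $\Re b=-1/2$. After adding an imaginary constant to $\Phi$, we have
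\begin{equation}\label{Eq:Fatou}
\Phi\circ g^{-1}=T^{-1}\circ\Phi,\qquad\text{where } T(w)=\bar w+1/2 .
\end{equation}

By Koebe's theorem, $h^{\circ j}$ maps any given compact subset of $D$ to within distance $O(|x_{j+2}-x_{j+1}|)=O(|x_{j+1}|^2)$ of $x_{j+1}$, and hence into $P$ for large $j$. So the sequence $\Phi\circ h^{\circ2j}+j$ is eventually constant on compact sets, and its limit $\Psi$ is univalent on $D$. For $y\in D$, consider the chord
\[
e^j(y)=g(h^{\circ2j}(y))-h^{\circ2j}(y).
\]
For large $j$ it runs from $\Phi^{-1}(w-j)$ to $\Phi^{-1}(T(w)-j)$, where $w=\Psi(y)$. Koebe's theorem for $\Phi^{-1}$, on larger and larger disks around $-j$, gives
\begin{equation}\label{Eq:Height}
\lim_{j\to\infty}\frac{e^j(y)}{(\Phi^{-1})'(-j)}=T(w)-w=\tfrac12-2i\Im\Psi(y).
\end{equation}
So the direction of the chords measures $\Im\Psi$, the Ecalle height of \cite{HS}.

\begin{lemma}[A Single Passage]\label{Lem:Passage}
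For every small $r>0$, there are an even number $m_0\geq2$ and a number $J\geq3$ such that, for all $t<\tau$ close enough to $\tau$,
\[
z_m(t)\in\D_r\qquad\text{whenever } m_0\le m\le N(t)-J .
\]
\end{lemma}

\begin{proof}
Fix $j_0$, independent of $r$, so that $X_j\subset P$ for all $j\ge j_0$. Choose an even $m_0\geq2$ with $z_{m_0},z_{m_0+1}\in\D_{r/2}$ and $\Re z_{m_0}<\Re z_{m_0+1}$. Suppose that no $J$ works. Then along a sequence of times $t\nearrow\tau$, the first index $m>m_0$ with $z_m(t)\notin\D_r$ satisfies $j=N(t)-m\to\infty$. Passing to a subsequence, let $z_m(t)\to y$, and let $X_j(t)$ converge to a continuum $Y\ni y$ in the Hausdorff metric. Since $j\to\infty$, the set $Y$ lies in the closures of all the sectors $V_0,V_1,\dots$. So it is disjoint from all the sets $X_0,X_1,\dots$.

We have $|y|=r+O(r^2)$. By Lemma~\ref{Lem:Geometry}, both $\diam Y$ and $|g(y)-y|$ are $O(r^2)$, and hence so is $\Im y$. By Lemma~\ref{Lem:Chords}, applied in $\D_{2r}$, the real parts increase from $z_{m_0}(t)$ to $z_m(t)$, so $\Re y\geq-r/2$. Therefore $Y$ lies within distance $O(r^2)$ of the point $r$. If $r$ is small, then $Y\subset P$, and $\Phi(Y)$ lies entirely to the left of $\Phi(X_{j_0})$.

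Like each $X_j(t)$, the continuum $Y$ contains some point together with its image. So each of the continua $\Phi(Y)$ and $\Phi(X_{j_0})$ contains a pair of points $w$, $T(w)$. Project both continua to the open M\"obius band $\C/\langle T\rangle$. Every neighborhood of either projection contains a loop homotopic to the core curve. Any two such loops meet, because the core has self-intersection number $1$ modulo $2$. Hence the two compact projections meet. This means that $\Phi(Y)$ meets $T^{-\nu}(\Phi(X_{j_0}))$ for some integer $\nu$, and $\nu>0$ by the position of $\Phi(Y)$. By \eqref{Eq:Fatou}, $Y$ meets $X_{j_0+\nu}$, a contradiction.
\end{proof}

\begin{proposition}[A Path Forces Constant Height]\label{Prop:Height}
At the parameter $c(\tau)$, there is a continuum $E\subset K$ containing $\alpha$ and the vertex of $W_n$ such that the univalent map $\Psi$ on $S=A\sm\ovl{W_n}$ has constant imaginary part on $E\cap S$.
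\end{proposition}

\begin{proof}
For even $m\geq2$, put
\[
b_m=\inf\{t: N(t)>m\},\qquad a_m=\sup\{t<b_m: N(t)<m\}.
\]
By Lemma~\ref{Lem:Depth}, we have $a_m<b_m<\tau$ and $N(a_m)=m-1$, while $N=m$ on $(a_m,b_m]$. In particular, $a_m\to\tau$. The critical value lies on $\partial V_m(t)$ at time $a_m$ and on $\partial V_{m+1}(t)$ at time $b_m$, so it equals the respective vertex. Thus, as $t$ runs through $[a_m,b_m]$, the point $z_m(t)\in X_0(t)$ traces a curve from $x_0(a_m)$ to $x_1(b_m)$. A subsequence of these curves converges to a continuum $E\subset X_0$ containing $x_0=\alpha$ and $x_1$.

Let $y\in E\cap S$. Along the subsequence, $y=\lim z_m(t_m)$ for suitable times $t_m\to\tau$ with $N(t_m)=m$. For fixed $j$, the points $z_{m-2j}(t_m)\in X_{2j}(t_m)$ converge to $h^{\circ2j}(y)$, the only preimage of $y$ under $g^{\circ2j}$ in $X_{2j}$.

Take $r$, $m_0$ and $J$ as in Lemma~\ref{Lem:Passage}, and let $2j>J$. For large $m$, the orbit $z_{m_0}(t_m),\dots,z_{m-2j+1}(t_m)$ lies in $\D_r$, so Lemma~\ref{Lem:Chords} applies to it by \eqref{Eq:Chord}. Letting $m\to\infty$, we obtain
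\[
\left|\arg\frac{e^j(y)}{z_{m_0+1}-z_{m_0}}\right|\le C'r .
\]
The denominator does not depend on $y$. So by \eqref{Eq:Height}, the argument of $\frac12-2i\Im\Psi(y)$ varies by at most $2C'r$ on $E\cap S$. Since $r$ is arbitrarily small, $\Im\Psi$ is constant there.
\end{proof}

\section{Non-Pathwise Connectivity}
\label{Sec:NonPathwise}

We call an open arc \emph{analytic} if near each of its points some conformal map sends it into a straight line.

\begin{lemma}[Analytic Arc Only for Straight Tips]\label{Lem:Straight}
If $c$ is a tip and the arc $(\alpha,c)\subset K$ is analytic, then $c$ is straight.
\end{lemma}

\begin{proof}
We use the notation of Section~\ref{Sec:Sectors} with $c_*=c$. By (D), $p$ is injective on every arc in $K$ that does not have $0$ as an interior point. If the interior of such an arc is analytic, so is its image.

The arc $[\alpha,\beta]$ passes through $\zeta\alpha$, and $p(\zeta\alpha)=p(\alpha)$, so $0\in(\alpha,\beta)$. The map $\eta_n$ sends $[\alpha,\beta]$ onto the arc from the vertex of $W_n$ to $c$, which is part of $[\alpha,c]$. So $(\alpha,\beta)$ is analytic, and therefore so is $(c,\beta)=p((0,\beta))$. Since $c\in A$ and $\beta\notin \ovl A$, the arc $(c,\beta)$ passes through $\alpha$ and then through $0$. Hence $(c,p(c))=p((0,c))$ is analytic too, and it passes through $p(\alpha)=\alpha$.

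The arcs $[c,\beta]$ and $[c,p(c)]$ thus share the initial segment $[c,\alpha]$. By the identity theorem, they cannot part at a point interior to both, so one contains the other. But $\beta$ is not an interior point of any arc in $K$, because the sets $K\cap\ovl{B_n}$ are arbitrarily small neighborhoods of $\beta$ in $K$ with a single boundary point. The same holds for $p(c)$, which is mapped to $\beta$ by a local homeomorphism of $K$. Therefore $p(c)=\beta$.

It follows that $c=\zeta'\beta$ for a $d$-th root of unity $\zeta'$, and that $[0,c]=\zeta'[0,\beta]$. The arc $(c,\beta)$ has no corner at $0$, so $\zeta'=-1$.
\end{proof}

\begin{theorem}[Bent Tips Are Path Components]\label{Thm:Tips}
Every path in $\Md$ that ends at a bent tip is constant.
\end{theorem}

\begin{proof}
Suppose that a non-constant path ends at a tip $c_*$. Then every neighborhood of $c_*$ contains a path in $\U$ from some $c'\neq c_*$ to $c_*$. By \eqref{Eq:OnlyTip}, the parameter $c'$ has depth $0$ for all large $n$ with $n+\ell+1$ odd. Proposition~\ref{Prop:Height} therefore gives parameters $c_\nu\to c_*$ and integers $n_\nu\to\infty$ with the following property. In the dynamical plane of $c_\nu$, a continuum $E_\nu\subset K_{c_\nu}$ joins $\alpha$ to the vertex of $W_{n_\nu}$, and a univalent map $\Psi_\nu$ on $A\sm\ovl{W_{n_\nu}}$ has constant imaginary part on the points of $E_\nu$ in its domain.

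Passing to a subsequence, the $E_\nu$ converge to a continuum $E\subset K_{c_*}$. It contains $\alpha$ and meets every $\ovl{W_n}$, so it contains $c_*$. By (D), it contains $[\alpha,c_*]$.

Let $z\in(\alpha,c_*)$. Choose $n$ and a disk $O$ around $z$ with $\ovl O\subset A\sm\ovl{W_n}$. For large $\nu$ the maps $\Psi_\nu$ are defined on $O$. By Koebe's theorem, a subsequence of
\[
\bigl(\Psi_\nu-\Psi_\nu(z)\bigr)\big/\,|\Psi_\nu'(z)|
\]
converges to a univalent map on $O$, and this map is real on $E\cap O$. So $(\alpha,c_*)$ is analytic, and $c_*$ is straight by Lemma~\ref{Lem:Straight}.
\end{proof}

\begin{theorem}[Hubbard and Schleicher]
None of the multicorns $\Md$, $d\ge2$, is path connected.
\end{theorem}

\begin{proof}
By Lemma~\ref{Lem:Existence}, $\Md$ contains a bent tip. By Theorem~\ref{Thm:Tips}, no path in $\Md$ joins it to the parameter $0\in\Md$.
\end{proof}

\section{Further Results}
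\label{Sec:Further}

The exception in Theorem~\ref{Thm:Tips} is necessary.

\begin{corollary}[Which Tips Can Be Reached]
A tip can be joined to $0$ by a path in $\Md$ if and only if it is straight. For odd $d$ there are no straight tips.
\end{corollary}

\begin{proof}
At a straight tip we have $p(-\beta)=p(\beta)$, so $d$ is even, and $\bar\beta^{\,d}=2\beta$. Hence $c=-2^{1/(d-1)}\omega$ with $\omega^{d+1}=1$. Multiplication by $\omega$ conjugates $p_{c}$ to $p_{\omega c}$, so we may assume $\omega=1$. For real $c\in[-2^{1/(d-1)},0]$, the real interval $[c,-c]$ is invariant under $p_c$. So this segment of parameters lies in $\Md$. The converse is Theorem~\ref{Thm:Tips}.
\end{proof}

\begin{remark}
It is essential that the return time $k$ is odd. This makes the multiplier of $g^{\circ2}$ at $\xi$ equal to $1$, it confines the chords in Lemma~\ref{Lem:Chords} to a cone around the real axis, and it makes the quotient in Lemma~\ref{Lem:Passage} a M\"obius band. On a cylinder, the two continua of that lemma could avoid each other.
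\end{remark}

\end{document}
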